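\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\ATR}{\ensuremath{\mathsf{ATR}_0}}
\newcommand{\PCA}{\ensuremath{\Pi^1_1\text{-}\mathsf{CA}_0}}
\newcommand{\SAC}{\ensuremath{\Sigma^1_1\text{-}\mathsf{AC}_0}}
\newcommand{\SDC}{\ensuremath{\Sigma^1_1\text{-}\mathsf{DC}_0}}
\newcommand{\ROS}{\ensuremath{\mathsf{ROS}}}
\newcommand{\RD}{\ensuremath{\mathsf{RD}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\widehat A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
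\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\M}{\mathfrak M}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\conc}{{}^\smallfrown}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Alt}{Alt}

\title[Rosenthal's theorem in second order arithmetic]{Rosenthal's $\ell^1$ theorem\\ in subsystems of second order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosenthal's theorem says that a bounded sequence in a Banach space has a subsequence which is either weakly Cauchy or equivalent to the unit vector basis of $\ell^1$. We compare this theorem, for separable spaces, with the usual subsystems of second order arithmetic, and show that it matches none of them. It is provable in \ATR\ and false in the $\omega$-model of hyperarithmetic sets, so neither \ACA\ nor \SDC\ proves it. Nevertheless it is $\Pi^1_2$-conservative over \ACA, it does not imply \ACA\ over \WKL, and it does not imply \WKL\ over \RCA.
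\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics, founded by Harvey Friedman and Stephen Simpson, measures a theorem by the set existence axioms required to prove it. Its central finding, documented in \cite{sosoa}, is that a classical theorem is nearly always provable in \RCA\ or equivalent to one of \WKL, \ACA, \ATR\ and \PCA.

Complete separable metric spaces and separable Banach spaces have supplied much of the evidence (see e.g.\ \cite{bs,hs}). Our starting point is the work of Giusto and Marcone \cite{gm} on compactness, Lebesgue numbers and uniform continuity, where equivalences with \WKL, \ACA\ and \PCA\ are obtained. They also observed that a statement about compactness can hold in a weak model because the model lacks the objects that would refute it.

We turn to compactness in the weak topology, where this effect becomes decisive. The basic result is Rosenthal's theorem \cite{ros}: the only obstruction to extracting a weakly Cauchy subsequence from a bounded sequence is a copy of the basis of $\ell^1$. We write \ROS\ for this theorem, restricted to separable spaces. Rosenthal's proof uses transfinite induction, and Farahat's proof \cite{far} uses the open Ramsey theorem, which is equivalent to \ATR. One would expect either that these methods can be replaced by arithmetical ones, or that \ROS\ reverses to \ATR. Neither is the case.

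\begin{theorem}\label{main}
\begin{enumerate}
\item \ATR\ proves \ROS.
\item \ROS\ is false in the $\omega$-models of arithmetical sets and of hyperarithmetic sets. In particular \SDC\ does not prove it.
\item Every $\Pi^1_2$ theorem of $\ACA+\ROS$ is a theorem of \ACA.
\item $\WKL+\ROS$ does not prove \ACA.
\item $\RCA+\ROS$ does not prove \WKL.
\end{enumerate}
\end{theorem}

Thus \ATR\ is the first of the five systems to prove \ROS, but adding \ROS\ to any of the three weaker ones does not lead to the next. By (2) and (3), \ROS\ is not equivalent to any set of $\Pi^1_2$ sentences, even over \ACA. In the following diagram no arrow can be reversed, and the numbers indicate where we prove this.
\[
\begin{array}{ccccccc}
\ATR & \xrightarrow{\ \ref{cons}\ } & \ACA+\ROS & \xrightarrow{\ \ref{wkl}\ } & \WKL+\ROS & \xrightarrow{\ \ref{rca}\ } & \RCA+\ROS\\[4pt]
&& \big\downarrow\,{\scriptstyle\ref{hyp}} && \big\downarrow\,{\scriptstyle\ref{hyp}} && \big\downarrow\,{\scriptstyle\ref{hyp}}\\[4pt]
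&& \ACA & \longrightarrow & \WKL & \longrightarrow & \RCA
\end{array}
\]

We know of no earlier analysis of Rosenthal's theorem in reverse mathematics, although Debs \cite{debs} proved hyperarithmetic versions of related compactness theorems. Other results of analysis are known to fall outside the five systems. Examples are a weak form of the Bolzano--Weierstrass theorem \cite{kre}, which is provable in \ACA, and Caristi's theorem \cite{fsty}, which in full generality is stronger than \ATR. The closest behavior we know is that of two other kinds of statements. Shore's almost theorems of hyperarithmetic analysis \cite{shore} are weak over \RCA, but they hold in the hyperarithmetic sets. The determined property of Baire \cite{admsw} fails in the hyperarithmetic sets, but its $\omega$-models are closed under hyperarithmetic reducibility. \ROS\ fails in the hyperarithmetic sets and also has an $\omega$-model without the halting set.

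Section \ref{coding} fixes the coding, and section \ref{patterns} reduces \ROS\ to a statement about finite patterns. Sections \ref{satr}--\ref{srca} prove the five parts of theorem \ref{main} in order, and do not depend on each other. Part (1) is a formalization of Farahat's proof. The main work is in parts (3) and (4). The ideas that we borrow are credited at the beginning of each section.

We recall the systems briefly and refer to \cite{sosoa} for details. \RCA\ has $\Delta^0_1$ comprehension and $\Sigma^0_1$ induction. \WKL\ adds that infinite binary trees have paths, and \ACA\ has comprehension for arithmetical formulas. \ATR\ allows arithmetical comprehension to be iterated along any countable well ordering, and \PCA\ has $\Pi^1_1$ comprehension. \SAC\ and \SDC\ add to \ACA\ choice and dependent choice for $\Sigma^1_1$ formulas. An $\omega$-model is a model whose numbers are standard. A system named in the heading of a definition or result is the one in which we are working. Results without such a heading are proved in ordinary mathematics.

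\section{Coding separable Banach spaces}\label{coding}

We follow \cite[\S II.10]{sosoa}. Scalars are real.

\begin{definition}[\RCA]
A code for a \emph{separable Banach space} $\A$ is a countable vector space $A$ over $\Q$ with a seminorm $\|\cdot\|:A\to\R$. Points of $\A$ are rapidly converging Cauchy sequences from $A$. A \emph{bounded functional} is a $\Q$-linear map $f:A\to\R$ such that, for some real $\alpha$, $|f(a)|\le\alpha\|a\|$ for all $a\in A$. It extends to $\A$ by continuity.
\end{definition}

\begin{definition}[\RCA]
Let $\seq{x_n:n\in\N}$ be a bounded sequence in $\A$ and let $H\subseteq\N$ be infinite. The subsequence $\seq{x_n:n\in H}$ is \emph{weakly Cauchy} if for every bounded functional $f$ and every $\varepsilon>0$ we have $|f(x_n)-f(x_{n'})|<\varepsilon$ for all sufficiently large $n,n'\in H$. It is an \emph{$\ell^1$-sequence with constant $\delta>0$} if
\[
\Bigl\|\sum c_nx_n\Bigr\|\ge\delta\sum|c_n|
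\]
for all rational coefficients $c_n$ supported on a finite subset of $H$.

\ROS\ is the statement that every bounded sequence in a separable Banach space has a subsequence which is weakly Cauchy or an $\ell^1$-sequence.
\end{definition}

\begin{remark}
No rate of convergence is required, so for $\A=\R$ we get the weak Bolzano--Weierstrass principle of \cite{kre}. One could instead require each limit $\lim_{n\in H}f(x_n)$ to exist. The resulting statement is equivalent to $\ACA+\ROS$, because \ACA\ is equivalent both to the Bolzano--Weierstrass theorem and to the convergence of Cauchy sequences \cite[\S III.2]{sosoa}. Parts (1)--(3) of theorem \ref{main} therefore apply to it as well.
\end{remark}

\section{Patterns, splitters and independent sets}\label{patterns}

\begin{definition}[\RCA]
A \emph{pattern} is a finite partial function from $\N$ to $\{0,1\}$. A \emph{family} is a set of patterns closed under restriction. Let $\K$ be a family.

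A set $I\subseteq\N$ is \emph{independent} for $\K$ if every pattern with domain included in $I$ belongs to $\K$.

A \emph{splitter} for $\K$ is a partial function $x$ from $\N$ to $\{0,1\}$, given by the sets $x^{-1}(0)$ and $x^{-1}(1)$, which takes each value infinitely often and has all its finite restrictions in $\K$. We say that $H$ \emph{contains} $x$ if $\dom x\subseteq H$.
\end{definition}

A splitter remains a splitter when finitely many points are deleted. Let $\Alt(\K)$ be the tree of increasing sequences $\seq{n_t:t<l}$ such that the pattern $n_t\mapsto t\bmod 2$ is in $\K$. A path through $\Alt(\K)$ is a special kind of splitter, and every splitter computes such a path inside its domain.

Given a bounded sequence $\seq{x_n}$, let $\K_i$ consist of the patterns $\pi$ such that $\|u-v\|\ge2^{-i}$ whenever $u$ is a rational convex combination of $\{x_n:\pi(n)=1\}$ and $v$ is a rational convex combination of $\{x_n:\pi(n)=0\}$. We call $\K_0\subseteq\K_1\subseteq\cdots$ the families \emph{associated} with the sequence. They are defined by a $\Pi^0_1$ formula, so the next lemma makes sense even when they do not exist as sets. It applies to all models of \ACA\ and to all $\omega$-models of \RCA.

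\begin{lemma}[\RCA\ with $\Sigma^0_2$ induction]\label{translate}
Let $\K_i$ be the families associated with $\seq{x_n}$, and let $H$ be infinite.
\begin{enumerate}
\item If $H$ is independent for some $\K_i$, then a tail of $\seq{x_n:n\in H}$ is an $\ell^1$-sequence.
\item If $H$ contains no splitter for any $\K_i$, then $\seq{x_n:n\in H}$ is weakly Cauchy.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta=2^{-i}$. Separating positive and negative coefficients we get, for coefficients supported on $H$,
\begin{equation}\label{zero}
\sum c_n=0\quad\Longrightarrow\quad\Bigl\|\sum c_nx_n\Bigr\|\ge\frac\delta2\sum|c_n|.
\end{equation}
Suppose no tail is an $\ell^1$-sequence with constant $\delta/4$. Then there are $y=\sum c_nx_n$ and $z=\sum d_nx_n$ of norm less than $\delta/4$, with disjoint supports in $H$ and $\sum|c_n|=\sum|d_n|=1$. By \eqref{zero} the numbers $a=\sum c_n$ and $b=\sum d_n$ are not $0$, and we may assume $|b|\le|a|$. Then $(b/a)y-z$ has norm less than $\delta/2$, while its coefficients have sum $0$ and their absolute values have sum at least $1$. This contradicts \eqref{zero}.

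(2) Suppose the subsequence is not weakly Cauchy. After scaling, there are a functional $f$ with $|f(a)|\le\|a\|$ and a rational $\varepsilon>0$ such that beyond every $k$ there are $n,n'\in H$ with $f(x_{n'})-f(x_n)>3\varepsilon$. For each such pair some integer multiple $r$ of $\varepsilon$ satisfies $f(x_n)<r$ and $f(x_{n'})>r+\varepsilon$. Only finitely many $r$ occur, so by the infinite pigeonhole principle one $r$ serves for all $k$. By search we find $n_0<n_1<\cdots$ in $H$ with $f(x_{n_t})<r$ for even $t$ and $f(x_{n_t})>r+\varepsilon$ for odd $t$. If $2^{-i}\le\varepsilon$, this is a path through $\Alt(\K_i)$.
\end{proof}

\begin{definition}[\ACA]
\RD\ (Rosenthal's dichotomy) is the following statement. For every sequence of families $\K_0\subseteq\K_1\subseteq\cdots$ there is an infinite set which is independent for some $\K_i$, or contains no splitter for any $\K_i$.
\end{definition}

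By lemma \ref{translate}, \RD\ implies \ROS\ over \ACA.

\section{Rosenthal and \ATR}\label{satr}

We follow Farahat \cite{far}, arranging the argument so that Ramsey's theorem is applied only once. \ATR\ proves the open Ramsey theorem \cite[\S V.9]{sosoa}: for every $\Sigma^0_1$ formula $\varphi(X)$ there is an infinite set $H$ such that $\varphi$ holds of all infinite subsets of $H$ or of none.

\begin{theorem}[\ATR]\label{atr}
\RD\ holds, and hence so does \ROS.
\end{theorem}

\begin{proof}
For $X=\{h<n_0<n_1<\cdots\}$, let $\varphi(X)$ say that $\seq{n_t:t\in\N}$ is not a path through $\Alt(\K_h)$. Let $H$ be given by the open Ramsey theorem.

Suppose $\varphi$ holds of all infinite subsets of $H$. If $H$ contained a splitter for $\K_i$, we could take $h\ge i$ in $H$ and a path through $\Alt(\K_i)\subseteq\Alt(\K_h)$ lying in $H$ above $h$. Together they would form a subset of $H$ not satisfying $\varphi$. So $H$ contains no splitter.

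Suppose $\varphi$ holds of none, and write $H=\{h<h_0<h_1<\cdots\}$. We claim that $I=\{h_1,h_3,\dots\}$ is independent for $\K_h$. Given a pattern $\pi$ on $I$, list its domain in increasing order. Insert $h_{2t}$ before $h_{2t+1}$ whenever this is needed to give $h_{2t+1}$ a position of parity $\pi(h_{2t+1})$. The resulting sequence belongs to $\Alt(\K_h)$, so $\pi\in\K_h$.
\end{proof}

\section{Rosenthal and hyperarithmetic sets}\label{shyp}

We say that $f$ \emph{dominates} $h$ if $h(n)\le f(n)$ for all but finitely many $n$. We show that \ROS\ produces a function that escapes all the members of any sequence of arithmetical singletons. The minimax argument at the end of the proof is a standard proof of Pt\'ak's lemma \cite{ptak}.

\begin{theorem}\label{escape}
Let $\M$ be an $\omega$-model of $\ACA+\ROS$. Let $\varphi(e,f)$ be an arithmetical formula such that for each $e$ at most one function $f\in\M$ satisfies $\varphi(e,f)$. Then some $h\in\M$ is not dominated by any $f\in\M$ satisfying $\exists e\,\varphi(e,f)$.
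\end{theorem}

\begin{proof}
Pairing $f$ with its least Skolem functions (see \cite[\S V.5]{sosoa}), we get a sequence of trees $S_e\subseteq\N^{<\N}$ in $\M$ with the following properties. Each $S_e$ has at most one path in $\M$, and if $f\in\M$ satisfies $\varphi(e,f)$ then $S_e$ has a path in $\M$ that dominates $f$.

Code finite sequences so that a code exceeds the length and all the entries of the sequence. Let $T_e$ be the tree of finite sequences $g$ such that $g_0=0$, each $g_{k+1}$ codes a node of $S_e$ of length $g_k+1$, and these nodes extend one another. The members of $T_e$ are strictly increasing. The paths $g$ through $T_e$ correspond bijectively and computably to the paths $p$ through $S_e$, and $g_{k+1}>p(g_k)$.

For a finite or infinite increasing sequence $g$, define $s_g\in2^\N$ by
\[
s_g(n)=|\{k:g_k\le n\}|\bmod 2.
\]
Let $C_e$ be the closure of $\{s_g:g\in T_e\}$. If $s\in C_e$, then every finite initial segment of the sequence of jumps of $s$ is in $T_e$. So the points of $C_e$ that are not eventually constant are exactly the $s_g$ with $g$ a path through $T_e$, and $\M$ contains at most one of them.

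On the vector space over $\Q$ with basis $\seq{u_n:n\in\N}$ put
\[
\Bigl\|\sum c_nu_n\Bigr\|=\sup\Bigl\{2^{-e}\Bigl|\sum c_ns_g(n)\Bigr|:e\in\N,\ g\in T_e\Bigr\}.
\]
This is a code in $\M$ for a separable Banach space, and $\|u_n\|\le1$. Each $s\in C_e\cap\M$ gives a bounded functional $u_n\mapsto2^{-e}s(n)$ in $\M$. Apply \ROS\ to $\seq{u_n}$ and let $H\in\M$ be the resulting set.

Suppose first that $\seq{u_n:n\in H}$ is weakly Cauchy in $\M$. Let $h(n)$ be the least element of $H$ which is at least $n$. If $h$ is dominated by a path $p\in\M$ through $S_e$, and $g$ is the corresponding path through $T_e$, then for large $k$
\[
g_k\le h(g_k)\le p(g_k)<g_{k+1}.
\]
Hence $s_g$ takes both values infinitely often on $H$, which is impossible. So $h$ is as required.

It remains to exclude that $\seq{u_n:n\in H}$ is an $\ell^1$-sequence, say with rational constant $\delta$. Fix $d$ with $2^{-d}<\delta$ and let $C=\bigcup_{e<d}C_e$. Only finitely many points of $C\cap\M$ are not eventually constant. Thinning $H$ inside $\M$, we may assume that every point of $C\cap\M$ is eventually constant on $H=\{h_0<h_1<\cdots\}$. Let
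\[
O_j=\{s\in C:s(h_{2j})\ne s(h_{2j+1})\}.
\]
For every finitely supported rational probability vector $\seq{\lambda_j}$, the norm of $\sum\lambda_j(u_{h_{2j+1}}-u_{h_{2j}})$ is at least $2\delta$. The indices $e\ge d$ contribute less than $\delta$ to the supremum. So some $s\in C$ satisfies $\sum\{\lambda_j:s\in O_j\}\ge\delta$.

By the minimax theorem, for every $l$ some probability measure on $C$ gives measure at least $\delta$ to each $O_j$ with $j<l$. By compactness, the probability measures $\mu$ on $C$ with $\mu(O_j)\ge\delta$ for all $j$ form a nonempty class. It is $\Pi^0_1$ relative to a set in $\M$, so it has a member $\mu\in\M$. Arithmetically in $\mu$, choose $j_0<j_1<\cdots$ such that $V_k=\bigcup_{j_k\le j<j_{k+1}}O_j$ satisfies
\[
\mu\Bigl(\bigcup_{j\ge j_k}O_j\setminus V_k\Bigr)<2^{-k-2}\delta.
\]
The sets $\bigcup_{j\ge j_k}O_j$ decrease and have measure at least $\delta$, so the closed set $\bigcap_kV_k$ has measure at least $\delta/2$. It therefore has a point in $\M$. This point is not eventually constant on $H$, a contradiction.
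\end{proof}

\begin{corollary}\label{hyp}
\ROS\ is false in the $\omega$-model of hyperarithmetic sets and in the $\omega$-model of arithmetical sets. Hence \SDC\ does not prove \ROS, even with full induction.
\end{corollary}

\begin{proof}
Let $L$ be a computable linear ordering which has an initial segment of type $\omega_1^{CK}$ and no hyperarithmetic descending sequence \cite{har}. Let $\varphi(e,f)$ say that $e\in L$ and $f(n)=2b(n)+Y(n)$ for all $n$, where $Y\in2^\N$ is a jump hierarchy along the part of $L$ below $e$, and $b(n)$ is the maximum of $0$ and the convergent values $\Phi_i^Y(n)$ with $i\le n$. Since $Y$ is read off from $f$, this formula is arithmetical.

Two distinct hyperarithmetic hierarchies for the same $e$ would differ on a nonempty hyperarithmetic subset of $L$ with no least element. This is impossible, so at most one hyperarithmetic $f$ satisfies $\varphi(e,f)$. Every hyperarithmetic function is computable from the hierarchy below some $e$ in the well ordered part of $L$. It is then dominated by the corresponding $f$, which is hyperarithmetic. Thus the conclusion of theorem \ref{escape} fails.

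For the arithmetical sets use $L=\omega$. Finally, the hyperarithmetic sets satisfy \SDC\ \cite[\S VIII.4]{sosoa}.
\end{proof}

\section{Rosenthal and \ACA}\label{saca}

In this section we fix a countable model $(M,\cS)$ of \ACA, not necessarily an $\omega$-model. The words ``finite'', ``infinite'', ``set'' and ``sequence'' are understood in the sense of the model unless we say otherwise. We add to the model a set $G$ by Mathias forcing along an ultrafilter. The ultrafilter will make the forcing relation arithmetical. Its construction adapts the largeness classes which Monin and Patey \cite{mp} use to control iterated jumps.

A \emph{collection} is a set of finite sets. A set $A$ \emph{captures} a collection $\E$ if some member of $\E$ is included in $A$.

\begin{lemma}\label{ultra}
There is $\U\subseteq\cS$ with the following properties.
\begin{enumerate}
\item All members of $\U$ are infinite, and $\U$ contains either $A$ or $M\setminus A$ for each $A\in\cS$.
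\item If $\seq{A_i:i<k}$ is a finite sequence of members of $\U$, then $\bigcap_{i<k}A_i\in\U$.
\item For every sequence of collections $\seq{\F_j:j\in M}$ there is a sequence $\seq{A_j:j\in M}$ of members of $\U$ such that, if $A_j$ captures $\F_j$, then every member of $\U$ captures $\F_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{batch} is an indexed set of collections, coded in $\cS$. Call it \emph{regular} if, given finitely many of its collections and a finite partition of $M$, some piece captures all the given collections. By K\"onig's lemma for finitely branching trees we may replace $M$ by a sufficiently long initial segment in this definition. So regularity is arithmetical, and when it fails a witnessing partition can be chosen arithmetically.

We define externally an increasing sequence of regular batches $\bE^t$, $t\in\omega$. The batch $\bE^0$ consists of the collections $\{\{n\}:n\ge i\}$, $i\in M$. Enumerate in order type $\omega$ all sequences of collections in $\cS$, and let $\seq{\F_j}$ be the $t$-th. To get $\bE^{t+1}$, start from $\bE^t$ and, by recursion on $j\in M$, add $\F_j$ exactly when the batch remains regular. By arithmetical comprehension and induction, $\bE^{t+1}$ is a regular batch.

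Call a collection \emph{accepted} if it occurs in some $\bE^t$. A collection which is refused at one step cannot occur in a later batch. Hence every sequence $\seq{\F_j}$ has the following property.
\begin{quote}
$(*)$ The set of $j$ such that $\F_j$ is accepted is in $\cS$, and all these $\F_j$ occur in a single $\bE^t$. For the other $j$ there are, uniformly in $j$, a finite partition $P_j$ and a finite part $u_j$ of $\bE^t$ such that no piece of $P_j$ captures both $\F_j$ and all members of $u_j$.
\end{quote}
For $A\in\cS$ let $[A]=\{\{n\}:n\in A\}$, so that $B$ captures $[A]$ if and only if $A\cap B\ne\emptyset$. Let $\U$ consist of the $A$ such that $[A]$ is accepted.

\emph{Every finite partition $\seq{A_i:i<k}$ has a piece in $\U$.} Otherwise apply $(*)$ to $\seq{[A_i]}$, and form the common refinement of $\seq{A_i}$ and all the $P_i$. By regularity, some nonempty piece $Q$ of the refinement captures all members of all the $u_i$. If $Q\subseteq A_i$, the piece of $P_i$ that includes $Q$ contradicts $(*)$.

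\emph{If $A_i\in\U$ for all $i<k$, then $\bigcap_{i<k}A_i$ captures every accepted $\E$.} By $(*)$, the collection $\E$ and all the $[A_i]$ occur in one regular batch. So some atom of the Boolean algebra generated by the $A_i$ captures all of them. This atom intersects each $A_i$, and is therefore included in each $A_i$.

These two facts and the choice of $\bE^0$ give (1). They also give (2): otherwise the complement of $\bigcap_{i<k}A_i$ would be in $\U$, and we would have finitely many members of $\U$ with empty intersection.

For (3), let $A_j=M$ if $\F_j$ is accepted. In this case every member of $\U$ captures $\F_j$. Otherwise let $A_j$ be the first piece of $P_j$ that lies in $\U$. It captures all members of $u_j$, so it does not capture $\F_j$. The sequence $\seq{A_j}$ is in $\cS$, by $(*)$ applied to the collections $[Q]$, where $Q$ ranges over the pieces of the $P_j$.
\end{proof}

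Fix such a $\U$. We identify binary strings with the finite sets they describe. A string $\tau$ is an \emph{$A$-extension} of $\sigma$ if it extends $\sigma$ and $\tau\setminus\sigma\subseteq A$. A \emph{condition} is a pair $(\sigma,A)$ with $A\in\U$. We put $(\tau,B)\le(\sigma,A)$ if $\tau$ is an $A$-extension of $\sigma$ and $B\subseteq A$.

We consider arithmetical formulas built with $\neg,\vee,\exists$, having parameters from the model and a new set constant $G$. A condition $p=(\sigma,A)$ forces $n\in G$ if $\sigma(n)=1$, and it forces any other atomic sentence if that sentence is true. It forces $\varphi\vee\psi$ if it forces $\varphi$ or $\psi$, and $\exists x\,\varphi(x)$ if it forces some $\varphi(n)$. It forces $\neg\varphi$ if no $q\le p$ forces $\varphi$. Forcing persists to stronger conditions.

A descending sequence of conditions, indexed by $\omega$ or by $M$, is \emph{$\varphi$-generic} if the lengths of its strings are unbounded in $M$ and, for each closed instance $\psi$ of a subformula of $\varphi$, some term forces $\psi$ or $\neg\psi$. By the usual induction on subformulas, the union of the strings then satisfies $\psi$ if and only if some term forces $\psi$. We call $G\subseteq M$ \emph{generic} if it is the union of the strings of an external descending sequence which meets every dense class of conditions definable in $(M,\cS,\U)$. Such sequences exist below every condition and are $\varphi$-generic for all $\varphi$. A generic set is unbounded in $M$.

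\begin{lemma}\label{definable}
For each formula $\varphi(\bar x)$ there are a set $F_\varphi\in\cS$ and a sequence $\seq{A_{\sigma,\bar n}}$ of members of $\U$ such that the following are equivalent:
\begin{enumerate}
\item $(\sigma,\bar n)\in F_\varphi$;
\item $(\sigma,A)$ forces $\varphi(\bar n)$ for some $A\in\U$;
\item $(\sigma,A_{\sigma,\bar n})$ forces $\varphi(\bar n)$.
\end{enumerate}
Moreover, some $q\le(\sigma,A)$ forces $\varphi(\bar n)$ if and only if $(\tau,\bar n)\in F_\varphi$ for some $A$-extension $\tau$ of $\sigma$.
\end{lemma}

\begin{proof}
The last assertion follows from the equivalence: take $q=(\tau,A\cap A_{\tau,\bar n})$. We prove the equivalence by induction on $\varphi$. For atomic formulas take $A_{\sigma,\bar n}=M$. For disjunctions and existential quantifiers use the set attached to the least witness.

For $\neg\varphi$, let $\F_{\sigma,\bar n}$ be the collection of the sets $\tau\setminus\sigma$ such that $\tau$ extends $\sigma$ and $(\tau,\bar n)\in F_\varphi$. Then $(\sigma,A)$ forces $\neg\varphi(\bar n)$ if and only if $A$ does not capture $\F_{\sigma,\bar n}$. Lemma \ref{ultra}(3) gives the sets $A_{\sigma,\bar n}$, and $F_{\neg\varphi}$ is arithmetical in them.
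\end{proof}

Given a condition $p$ and a formula, consider the set of $p$ together with all the sets attached by lemma \ref{definable} to subformulas. By lemma \ref{ultra}(2) their finite intersections form a sequence of members of $\U$. We call \emph{basic} the conditions whose set is in this sequence. Basic conditions are coded by numbers, and their ordering is arithmetical. For basic $q$ and an instance $\psi$ of a subformula, we can decide arithmetically whether some $r\le q$ forces $\psi$, and if so find a basic one. If there is none, $q$ itself forces $\neg\psi$.

Let $\cS[G]$ consist of the subsets of $M$ arithmetically definable from $G$ and members of $\cS$.

\begin{lemma}\label{step}
Let $G$ be generic.
\begin{enumerate}
\item $(M,\cS[G])$ satisfies \ACA.
\item Every $\Sigma^1_1$ sentence with parameters from $(M,\cS)$ that is true in $(M,\cS[G])$ is true in $(M,\cS)$.
\item If a family $\K\in\cS$ has no infinite independent set in $\cS$, then $G$ contains no splitter for $\K$ belonging to $\cS[G]$.
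\end{enumerate}
\end{lemma}

\begin{proof}
(1) We check the least number principle for $\varphi(x)$. Given $p$, the set of $n$ such that some $q\le p$ forces $\varphi(n)$ is in $\cS$ by lemma \ref{definable}. If it is empty, $p$ forces $\neg\exists x\,\varphi(x)$. Otherwise it has a least element $n$. Then some $q\le p$ forces $\varphi(n)$ and forces $\neg\varphi(n')$ for all $n'<n$. The conditions of these two kinds are therefore dense.

(2) Suppose an arithmetical $\theta(X)$ holds of $X=\{n:\psi(G,n)\}$. Substituting this definition into $\theta$ we get a sentence $\varphi(G)$, which is forced by some $p$. By arithmetical recursion inside $(M,\cS)$, build a $\varphi$-generic sequence of basic conditions below $p$, indexed by $M$. Its union $G'$ is in $\cS$ and satisfies $\varphi$. So $\{n:\psi(G',n)\}\in\cS$ satisfies $\theta$.

(3) Suppose $\varphi_0(n)$ and $\varphi_1(n)$ define $x^{-1}(0)$ and $x^{-1}(1)$ for a splitter $x$ contained in $G$. This fact is expressed by an arithmetical sentence $\theta$, which is forced by some $p$. For $q\le p$ and $v<2$ let
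\[
N_v(q)=\{n:\text{some }r\le q\text{ forces }\varphi_v(n)\}.
\]
This set is in $\cS$, and we claim that it is in $\U$. If not, write $q=(\sigma,A)$ and take a generic $G'$ below the condition $(\sigma,A\setminus N_v(q))$. Since $G'$ satisfies $\theta$, the set that $\varphi_v$ defines from $G'$ is an unbounded subset of $G'$. It is included in $N_v(q)$, because each of its elements is forced to belong to it by some condition below $q$. But $G'\cap N_v(q)\subseteq\sigma$, a contradiction.

We now run Rosenthal's splitting construction inside $(M,\cS)$. By arithmetical recursion we define $n_0<n_1<\cdots$ and basic conditions $p_s$ for all binary strings $s$, starting with $p$ at the empty string. Suppose $p_s\le p$ is given for all $s$ of length $k$. The sets $N_v(p_s)$, for these $s$ and $v<2$, form a finite sequence of members of $\U$. So their intersection is infinite. Choose in it $n_k$ larger than the previous numbers, and choose basic $p_{s\conc\seq v}\le p_s$ forcing $\varphi_v(n_k)$.

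If $s$ has length $k$, then $p_s$ forces $\theta$ and forces $\varphi_{s(l)}(n_l)$ for all $l<k$. Taking a generic set below $p_s$, we see that the pattern $n_l\mapsto s(l)$ is in $\K$. So $\{n_k:k\in M\}\in\cS$ is an infinite independent set for $\K$.
\end{proof}

\begin{theorem}\label{cons}
$\ACA+\RD$, and hence $\ACA+\ROS$, is conservative over \ACA\ for $\Pi^1_2$ sentences.
\end{theorem}

\begin{proof}
Starting from a countable model $(M,\cS_0)$ of \ACA, let $\cS_{t+1}=\cS_t[G_t]$, where $G_t$ is generic over $\cS_t$ for an ultrafilter given by lemma \ref{ultra}. Let $\cS_\omega=\bigcup_t\cS_t$. Then $(M,\cS_\omega)$ satisfies \ACA. By lemma \ref{step}(2), every $\Pi^1_1$ sentence true in some $(M,\cS_t)$ remains true in $(M,\cS_\omega)$.

Let $\seq{\K_i}\in\cS_t$ be a sequence of families. If no $\K_i$ has an infinite independent set in $\cS_t$, then in $(M,\cS_{t+1})$ the set $G_t$ contains no splitter for any $\K_i$. This is a $\Pi^1_1$ statement, so it holds in $(M,\cS_\omega)$. Hence $(M,\cS_\omega)$ satisfies \RD.

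If \ACA\ does not prove $\forall X\,\exists Y\,\theta(X,Y)$, with $\theta$ arithmetical, start from a model with a counterexample $X$. This $X$ is still a counterexample in $(M,\cS_\omega)$.
\end{proof}

\begin{corollary}
$\ACA+\ROS$ is conservative over Peano arithmetic. It has an $\omega$-model which does not contain $\emptyset^{(\omega)}$, so it proves neither \SAC\ nor \ATR. Over \ACA, \ROS\ is not equivalent to any set of $\Pi^1_2$ sentences.
\end{corollary}

\begin{proof}
\ACA\ is conservative over Peano arithmetic. For the second assertion start the construction from the arithmetical sets: the existence of $\emptyset^{(\omega)}$ is a $\Sigma^1_1$ sentence, and it holds in all $\omega$-models of \SAC\ or \ATR. Finally, $\Pi^1_2$ sentences equivalent to \ROS\ would be provable in \ACA, contradicting corollary \ref{hyp}.
\end{proof}

\section{Rosenthal and \WKL}\label{swkl}

We now build an $\omega$-model of $\WKL+\ROS$ without the halting set, by preserving a hyperimmune function as in \cite{pat}. The difficulty is that independent sets cannot be found by an effective search. To overcome it we use the idea, going back to Seetapun \cite{ss}, of forcing a computation to diverge by means of an auxiliary instance obtained from compactness.

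An \emph{ideal} is a countable $\omega$-model of \RCA. We write $\I[X]$ for the ideal generated by $\I$ and $X$. An \emph{$\I$-functional} is a Turing functional which may consult, besides its argument, a fixed member of $\I$. A computation from a finite string runs for at most as many steps as the length of the string.

Let $m(n)$ be the least stage by which the halting set has settled below $n$. An ideal is \emph{tame} if for each function $h$ in it there is $n$ with $h(n)<m(n)$. The computable sets form a tame ideal, no tame ideal contains $\emptyset'$, and the union of an increasing sequence of tame ideals is tame. To make $\I[X]$ tame, where $\I$ is tame, we must meet for each $\I$-functional $\Phi$ the \emph{requirement} that $\Phi^X(n)$ is undefined or less than $m(n)$ for some $n$.

\begin{lemma}\label{tame}
Let $\I$ be tame.
\begin{enumerate}
\item Every infinite binary tree in $\I$ has a path $X$ such that $\I[X]$ is tame.
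\item If $R_0\supseteq R_1\supseteq\cdots$ are infinite sets in $\I$, there is an infinite $D$ such that each $D\setminus R_t$ is finite and $\I[D]$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As in \cite{js}, we build a decreasing sequence of infinite subtrees in $\I$. If for some $n$ infinitely many nodes of the current tree do not make $\Phi(n)$ converge, these nodes form the next tree. Otherwise a function in $\I$ bounds $\Phi^X$ for all paths $X$, and the requirement holds already.

(2) At stage $t$ we have a string $\sigma$, and from then on we use only its $R_t$-extensions. If for some $n$ none of them makes $\Phi(n)$ converge, the requirement holds. Otherwise the first values found by search form a function in $\I$. It is less than $m$ at some $n$, and we pass to the corresponding extension. We then add a new element of $R_t$.
\end{proof}

A \emph{pair} is $(\I,R)$, where $\I$ is tame and $R\in\I$ is infinite. It is \emph{strengthened} by $(\J,Q)$ if $\J\supseteq\I$ and $Q\setminus R$ is finite. By lemma \ref{tame}(2), every sequence of successively stronger pairs has a common strengthening.

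In this section families are arbitrary, and need not belong to any ideal under consideration. A family $\K$ is \emph{small} at $(\I,R)$ if $R$ contains no splitter $x$ for $\K$ such that $\I[x]$ is tame. It is \emph{large} at $(\I,R)$ if it is not small at any strengthening of $(\I,R)$. Both properties pass to stronger pairs. Given countably many families, any pair can be strengthened so that each of them is small or large.

For a pattern $\pi$, let $\K/\pi$ be the family of the patterns $\rho$ whose domain lies above $\dom\pi$ and which satisfy $\pi\cup\rho\in\K$. We call $\K$ \emph{rich} at a pair if it is nonempty and $\K/\pi$ is large there for every $\pi\in\K$. In that case $\K$ is large, and each $\K/\pi$ with $\pi\in\K$ is rich.

\begin{lemma}\label{rich}
If $\K$ is large at a pair, then some family included in $\K$ is rich at a stronger pair.
\end{lemma}

\begin{proof}
Strengthen the pair to $(\I,R)$ so that each $\K/\pi$ is small or large. Let $\K^*$ be the set of $\pi$ such that $\K/\pi$ is large. It is included in $\K$ and contains the empty pattern. It is closed under restriction, because $\K/\pi\subseteq\K/\pi'$ when $\pi'\subseteq\pi$.

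Let $\pi\in\K^*$ and let $(\J,Q)$ strengthen $(\I,R)$. Then $Q$ contains a splitter $x$ for $\K/\pi$ with $\J[x]$ tame. If $\rho$ is a finite restriction of $x$, a tail of $x$ is a splitter for $\K/(\pi\cup\rho)$. So this family is not small at $(\I,R)$, and $\pi\cup\rho\in\K^*$. Hence $x$ is a splitter for $\K^*/\pi$.
\end{proof}

The next lemma is the heart of the proof. We call a finite set independent for a tuple of families if it is independent for each component.

\begin{lemma}\label{key}
Let $\bK=(\K_1,\dots,\K_k)$ be a tuple of families that are large at $(\I,R)$, and let $\seq{\E_n:n\in\N}\in\I$ be a sequence of collections of finite sets. Then for some $n$ one of the following holds.
\begin{enumerate}
\item[(a)] Some $E\in\E_n$ with $E\subseteq[0,m(n))$ is independent for $\bK$.
\item[(b)] There is a $k$-tuple $\bK'$ of families, all large at some strengthening of $(\I,R)$, such that no $E\in\E_n$ is independent for $\bK'$.
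\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) and (b) fail for all $n$. Let $\mathcal P_n$ be the class of $k$-tuples of families for which no $E\in\E_n$ is independent. It is a $\Pi^0_1$ class relative to a member of $\I$, uniformly in $n$. Since (b) fails, for each $\bK'\in\mathcal P_n$ every strengthening of $(\I,R)$ can be further strengthened so that some component of $\bK'$ is small.

An \emph{item} is a triple $(a,t,\bar\pi)$, where $a<t$ and $\bar\pi$ is a $k$-tuple of patterns with domains included in $[a,t)$. Its \emph{start} is $a$ and its \emph{end} is $t$. It \emph{belongs to} $\bK'$ if $\pi_j\in\K'_j$ for every $j$. Only finitely many items have a given end. We will construct a strengthening $(\J,Q)$ of $(\I,R)$ and a set of items $B\in\J$ with the following properties.
\begin{enumerate}
\item[(B1)] Every item $(a,t,\bar\pi)$ that belongs to $\bK$ and has $t\le m(a)$ is in $B$.
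\item[(B2)] For each $a$ there is a finite set $\Lambda_a$ of tuples, each with a component that is small at $(\J,Q)$, such that all but finitely many items of $B$ with start $a$ belong to a member of $\Lambda_a$.
\end{enumerate}

We first derive a contradiction from this. By largeness we can choose, one after the other, splitters $x_j$ for $\K_j$ contained in $Q$ such that $\J[x_1,\dots,x_k]$ is tame. Let $\iota(a,t)$ be the item formed by the restrictions of the $x_j$ to $[a,t)$. It belongs to $\bK$. If $\bK'\in\Lambda_a$ and $\K'_j$ is small, then the restriction of $x_j$ to $[a,\infty)$ is not a splitter for $\K'_j$. So $\iota(a,t)$ does not belong to $\bK'$ when $t$ is large. By (B2), there is a least $t>a$ with $\iota(a,t)\notin B$; call it $h(a)$. The function $h$ is in $\J[x_1,\dots,x_k]$, and by (B1) we have $h(a)>m(a)$ for all $a$. This contradicts tameness.

We construct $B$ in stages. At each stage we have:
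\begin{itemize}
\item a strengthening $(\I',R')$ of $(\I,R)$;
\item numbers $c$ and $s$ such that $m(a)\le s$ for all $a<c$;
\item the part $b$ of $B$ consisting of the items with end at most $s$;
\item a finite list of tuples in $\I'$, each with a component that is small at $(\I',R')$, and each labeled by a \emph{threshold} which is at most $c$.
\end{itemize}
Let $\Lambda_a$ be the set of listed tuples with threshold at most $a$. Initially $c=s=0$ and the list is empty.

A \emph{continuation} consists of a number $s'\ge s$ and a set $b'$, obtained from $b$ by adding items with end in $(s,s']$ subject to two rules. Every such item which has start $a$ and belongs to a member of $\Lambda_a$ is added. For starts $a<c$, no other item is added. The continuation \emph{covers} $\bK'$ if it also contains every item which belongs to $\bK'$, has start at least $c$, and has end in $(s,s']$. Being a continuation is decidable in $\I'$, and being covered by a given continuation is a clopen property of $\bK'$. For every $s'\ge s$ there is a continuation covering $\bK$.

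We move only to continuations covering $\bK$. This ensures (B1), since an item with start $a<c$ and end $t>s$ has $t>m(a)$. The number $c$ never decreases, and a tuple is always put on the list with the current $c$ as its threshold. It follows that all later parts of $B$ are continuations in the sense of the present stage, and that they cover any tuple put on the list at the beginning of this stage.

A stage treats the requirement of an $\I'$-functional $\Gamma$. Let $\mathcal Q_n$ be the class of $\bK'\in\mathcal P_n$ such that no continuation covering $\bK'$ makes $\Gamma(n)$ converge. It is $\Pi^0_1$ relative to a member of $\I'$, uniformly in $n$.

Suppose that some $\mathcal Q_n$ is nonempty. By lemma \ref{tame}(1), choose $\bK'\in\mathcal Q_n$ with $\I'[\bK']$ tame. Strengthen the pair so that its ideal contains $\bK'$ and some component of $\bK'$ is small. Put $\bK'$ on the list. Then $\Gamma^B(n)$ will be undefined.

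Suppose instead that every $\mathcal Q_n$ is empty. By compactness there is a function $g\in\I'$ such that, for every $n$ and every tuple $\bK'$, one of two things happens. Either some $E\in\E_n$ included in $[0,g(n))$ is independent for $\bK'$, or some continuation covering $\bK'$ makes $\Gamma(n)$ converge to a value less than $g(n)$. Choose $n$ with $g(n)<m(n)$. Since (a) fails, the second alternative holds for $\bK$. We move to that continuation, so that $\Gamma^B(n)<m(n)$.

We end the stage by moving to a longer continuation covering $\bK$ with $s'\ge m(c)$, and increasing $c$ by $1$.

Let $\I^*$ be the union of the ideals used. By bookkeeping we treat all $\I^*$-functionals, so $\I^*[B]$ is tame. By lemma \ref{tame}(2) the pairs used have a common strengthening $(\J,Q)$ with $B\in\J$. Once $c>a$, the set $\Lambda_a$ no longer changes, and only items belonging to its members are added with start $a$. This gives (B2).
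\end{proof}

\begin{lemma}\label{indep}
If $\K$ is large at $(\I,R)$, then $\K$ has an infinite independent set $I$ such that $\I[I]$ is tame.
\end{lemma}

\begin{proof}
At each stage we have a finite initial segment $F$ of $I$, a strengthening of $(\I,R)$, and a nonempty finite tuple $\bK$ of families that are rich at this pair. We start with $F=\emptyset$ and the family given by lemma \ref{rich}. We allow two kinds of moves.
\begin{enumerate}
\item[(i)] Add to $F$ a finite set $E$ above $F$ which is independent for $\bK$. Replace each component $\K'$ of $\bK$ by all the families $\K'/\pi$ with $\dom\pi=E$.
\item[(ii)] Strengthen the pair, and append to $\bK$ finitely many families that are rich at the new pair.
\end{enumerate}
If $E$ is independent for $\K'$ and $E'$ is independent for all these $\K'/\pi$, then $E\cup E'$ is independent for $\K'$. So at every stage the final set $I\setminus F$ is independent for all the current components. In particular $I$ is independent for $\K$.

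We can always add an element to $F$. Given a pair $(\J,Q)$ stronger than the current one, a component $\K'$ and $v<2$, take a splitter $x$ for $\K'$ contained in $Q$ with $\J[x]$ tame. Then $(\J[x],x^{-1}(v))$ is a stronger pair, and the pattern $n\mapsto v$ is in $\K'$ for each $n\in x^{-1}(v)$. Doing this in turn for all components and both values, we get infinitely many $n$ such that $\{n\}$ is independent for $\bK$.

Now let $\Phi$ be an $\I$-functional. Let $\E_n$ consist of the nonempty finite sets $E$ above $F$ such that the string of length $\max E+1$ describing $F\cup E$ makes $\Phi(n)$ converge to a value at most $\max E$. Apply lemma \ref{key} at the current pair. In case (a), a move of kind (i) ensures $\Phi^I(n)<m(n)$. In case (b), lemma \ref{rich} gives rich families included in the components of $\bK'$, and we append them by a move of kind (ii). Then no finite subset of $I\setminus F$ is in $\E_n$, so $\Phi^I(n)$ is undefined. Thus all the requirements can be met.
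\end{proof}

\begin{theorem}\label{wkl}
There is an $\omega$-model of $\WKL+\ROS$ which does not contain $\emptyset'$.
\end{theorem}

\begin{proof}
The model $\M$ is the union of an increasing sequence of tame ideals, starting from the computable sets. By bookkeeping we treat each infinite binary tree and each bounded sequence that appears. For trees we use lemma \ref{tame}(1).

Given a bounded sequence in the current ideal $\I$, let $\K_i$ be the associated families. Strengthen $(\I,\N)$ to $(\J,Q)$ so that each $\K_i$ is small or large. If some $\K_i$ is large, we add to $\J$ an independent set by lemma \ref{indep}. Otherwise we just pass to $\J$. Then $Q$ contains no splitter in $\M$ for any $\K_i$, because $\J[x]$ is tame for all $x\in\M$. In both cases lemma \ref{translate} gives in $\M$ the required subsequence.
\end{proof}

\section{Rosenthal and \RCA}\label{srca}

For the last separation ordinary Mathias forcing suffices, as it does for the cohesive principle \cite{cjs}. We keep the terminology of ideals and functionals from the previous section.

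\begin{lemma}\label{mathias}
Let $\I$ be an ideal. Suppose we are given countably many trees $T\subseteq\N^{<\N}$ with no path in $\I$, and countably many families $\K$ with no infinite independent set in $\I$. Then there is an infinite set $D$ such that none of these trees has a path in $\I[D]$, and $D$ contains no splitter in $\I[D]$ for any of these families.
\end{lemma}

\begin{proof}
Conditions are $(\sigma,R)$ with $R\in\I$ infinite, ordered as in section \ref{saca}. For an $\I$-functional $\Phi$, let $\Phi^\tau$ be the sequence of values computed from $\tau$, up to the first undefined one. Fix $\Phi$ and a tree $T$. If no condition below $(\sigma,R)$ ensures that $\Phi^D$ is not a path through $T$, then for every $R$-extension $\tau$ of $\sigma$ the following hold:
\begin{enumerate}
\item[(i)] $\Phi^\tau\in T$;
\item[(ii)] for every infinite $Q\subseteq R$ in $\I$, there are $Q$-extensions $\tau'$ of $\tau$ with $\Phi^{\tau'}$ arbitrarily long.
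\end{enumerate}
In that case a search produces a path through $T$ in $\I$. So the requirements for the given trees can be met.

Next let $T=\Alt(\K)$ for one of the given families. As we are concerned only with paths inside $D$, we may assume that $\Phi^\tau$ is always an increasing sequence of elements of $\tau$. Suppose (i) and (ii) hold. For $v<2$ let $N_v(\tau)$ be the set of numbers that occur at a position of parity $v$ in $\Phi^{\tau'}$ for some $R$-extension $\tau'$ of $\tau$. These sets are uniformly computably enumerable in a member of $\I$. By (ii), $N_v(\tau)$ has infinite intersection with every infinite $Q\subseteq R$ in $\I$, and this intersection has an infinite subset in $\I$. Hence any finitely many of the sets $N_v(\tau)$ have infinite intersection.

By search we can therefore define, in $\I$, numbers $n_0<n_1<\cdots$ and strings $\tau_s$ for $s\in2^{<\N}$, starting from $\sigma$. We require $\tau_{s\conc\seq v}$ to be an $R$-extension of $\tau_s$ whose output has $n_{\lh s}$ at a position of parity $v$. By (i), each pattern $n_l\mapsto s(l)$ is in $\K$. So $\{n_l:l\in\N\}\in\I$ is independent, a contradiction.

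Any sufficiently generic $D$ is as required.
\end{proof}

\begin{theorem}\label{rca}
There is an $\omega$-model of $\RCA+\ROS$ in which \WKL\ fails.
\end{theorem}

\begin{proof}
Let $\I_0$ consist of the computable sets, and let $\I_{t+1}=\I_t[D_t]$, where $D_t$ is given by lemma \ref{mathias} for the following data. The families are those which are associated with bounded sequences in $\I_t$ and have no infinite independent set in $\I_t$. The trees are a fixed infinite computable binary tree with no computable path and, for each $t'<t$ and each family $\K$ treated at step $t'$, the tree of the members of $\Alt(\K)$ that lie inside $D_{t'}$.

In $\bigcup_t\I_t$ the fixed tree has no path. For a bounded sequence in $\I_t$, either an associated family has an infinite independent set in $\I_t$, or $D_t$ contains no splitter in $\bigcup_t\I_t$ for any associated family. So \ROS\ holds by lemma \ref{translate}.
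\end{proof}

This completes the proof of theorem \ref{main}.

\begin{remark}
Theorem \ref{main} also holds for the form of Rosenthal's theorem that concerns complete separable metric spaces. This says that every uniformly bounded sequence $\seq{f_n}$ of continuous real functions on such a space has a subsequence which is Cauchy at every point, or is an $\ell^1$-sequence for the supremum norm. Put $\pi\in\K_i$ if some point $a$ of the countable dense set satisfies $f_n(a)-f_{n'}(a)>2^{-i}$ whenever $\pi(n)=1$ and $\pi(n')=0$. The proof of lemma \ref{translate} then goes through, and the proofs of parts (1), (3), (4) and (5) use nothing else about Banach spaces. For part (2), take the disjoint union of the spaces $C_e$ from theorem \ref{escape}, with $f_n(s)=2^{-e}s(n)$ on $C_e$.
\end{remark}

\begin{remark}
We do not know whether \ROS\ implies \RD\ over \ACA. We also do not know whether some $\Pi^1_2$ extension of \ACA\ strictly weaker than \ATR\ proves \ROS.
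\end{remark}

\end{document}
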